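# Hierarchy of Strangeness Enhancement at LHC Energies using the Thermal Model with Exact Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strangeness enhancement at LHC energies is studied analytically in the canonical hadron resonance gas (HRG), with all multi-strange terms of the partition function kept. The ordering $E_\Lambda<E_\Xi<E_\Omega$ of the enhancement factors has so far rested on a single-Bessel-function approximation or on numerical evaluation. Here it is proved under explicit conditions on the hadron densities.

With exact strangeness conservation, $\Xi/\Lambda$ always increases with the correlation volume, and a necessary and sufficient condition is found for $\Omega/\Xi$ to do the same. Realistic spectra violate this condition. For them $\Omega/\Xi$ has exactly one minimum, located below about 4 fm³, and the hierarchy holds at all larger volumes. When baryon number is also conserved exactly, the hierarchy holds at every volume.

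In the strangeness-canonical ensemble, above an explicit volume of about 13 fm³, the enhancements of the two ratios are shown to satisfy $R_{\Xi/\Lambda}\le R_{\Omega/\Xi}\le R_{\Xi/\Lambda}^{5/3}$. The upper bound has the best possible exponent. For realistic spectra it survives arbitrary fluctuations of the volume and of the strangeness undersaturation.

## 1 Introduction

Enhanced production of strange hadrons was proposed long ago as a signal of the quark-gluon plasma (QGP), together with the expectation that the effect grows with the strangeness of the hadron [1]. The ALICE experiment observes this pattern as a function of multiplicity in p-p collisions [2]. Recent data show that it connects smoothly to Pb-Pb collisions, where it saturates [3].

Hanafy, Qandil and Shalaby [4] studied strange and multi-strange ratios with the grand canonical HRG and the EPOS generators. Their fits to LHC data gave $\chi^2/dof\simeq69/6$ for Pb-Pb and $79/6$ for p-p collisions, and they left the role of the ensemble for future work. At fixed temperature and chemical potentials, grand canonical ratios do not depend on the system size. That model therefore cannot generate the enhancement from p-p to Pb-Pb.

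An earlier line of work [5] attributed the enhancement to the removal of canonical suppression. It explained the hierarchy by approximating the suppression factor of a hadron with strangeness $s$ as $I_s(x)/I_0(x)$, a ratio whose properties are classical [6]. This approximation drops the $\Xi$ and $\Omega$ sectors from the partition function. Current analyses keep these sectors and evaluate the model numerically, conserving either strangeness [7, 8] or all three charges [9]. Conservation at the quark level has also been proposed [10].

Two rigorous results from other fields apply to the untruncated model. Ginibre's inequality [11] implies that each suppression factor $\eta_q$, for a hadron of charge $q$, grows with the volume. The work of Regev and Stephens-Davidowitz and of Price [12] gives the same conclusion, and also

$$\eta_{q+q'}\,\eta_{q-q'}\ge\eta_q^2\,\eta_{q'}^2. \tag{1}$$

Neither result says that one factor grows faster than another, which is what the hierarchy asserts.

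The aim of the present work is to determine when the hierarchy holds in the untruncated model and to bound its steepness. To my knowledge, the following results are new:

- the exact criterion for the hierarchy, and the inversion that occurs when it fails (Theorem 1);
- the two-sided bound on $\Omega/\Xi$ in terms of $\Xi/\Lambda$, which improves on Eq. (1) (Theorem 2);
- the hierarchy at all volumes with exact baryon number and strangeness (Theorem 3).

Section 2 sets out the canonical HRG. Section 3 develops the method of proof. Section 4 presents the results, and Section 5 gives the conclusion.

## 2 Formalism

The measured baryon chemical potential at the LHC is $0.7\pm0.45$ MeV [13], so all chemical potentials are set to zero. As in Refs. [5, 7], Boltzmann statistics is used. Light nuclei are omitted. The grand canonical density of species $i$ is

$$n_i=\gamma_s^{|S_i|}\,\frac{g_i\,m_i^2\,T}{2\pi^2}\,K_2(m_i/T), \tag{2}$$

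where $0<\gamma_s\le1$ is the strangeness saturation factor.

Only five sums of these densities are needed. Let $\kappa$ be the total density of mesons with $S=-1$, and let $b_s$ be that of baryons with $B=1$ and $S=-s$, for $s=0,1,2,3$. Put

$$a_1=\kappa+b_1,\qquad a_2=b_2,\qquad a_3=b_3 .$$

Resonance widths, additional states and the S-matrix corrections of Ref. [7] enter the suppression factors only through these five numbers.

For a smooth function $F$ on $[-1,1]$, write

$$\hat F_s=\frac1\pi\int_0^\pi F(\cos\theta)\cos s\theta\,d\theta .$$

A prime denotes the derivative with respect to $u=\cos\theta$.

In the **S ensemble**, strangeness vanishes exactly in a correlation volume $V$. Up to a common factor, the partition function for total strangeness $\pm s$ is [7]

$$Z_s=\hat F_s,\qquad F=e^{Vh(u)},\qquad h=2\left[a_1u+a_2(2u^2-1)+a_3(4u^3-3u)\right]. \tag{3}$$

Equivalently, $Z_s$ is the coefficient of $z^s$ in $\exp[V\sum_ka_k(z^k+z^{-k})]$, so $Z_s>0$. The primary yield of a hadron with $|S_i|=s$ in an acceptance volume $V_A$ is

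$$N_i=V_A\,n_i\,\eta_s,\qquad \eta_s=Z_s/Z_0 . \tag{4}$$

In the **BS ensemble**, baryon number also vanishes exactly. The partition function $Z_{B,s}$ is the coefficient of $e^{i(B\phi+s\theta)}$ in

$$\exp\Big\{2V\Big[\kappa\cos\theta+\sum_{k=0}^3b_k\cos(\phi+k\theta)\Big]\Big\}. \tag{5}$$

Baryon yields are given by Eq. (4) with $\eta_s=Z_{1,s}/Z_{0,0}$.

In either ensemble, the enhancement between volumes $V<\tilde V$ at fixed densities is

$$E_s=\eta_s(\tilde V)/\eta_s(V),$$

with $s=1,2,3$ corresponding to $\Lambda,\Xi,\Omega$. Define $r_s=\eta_s/\eta_{s-1}$. Then $E_s/E_{s-1}=r_s(\tilde V)/r_s(V)$, so the hierarchy is a statement about the growth of $r_2$ and $r_3$. The model of Ref. [4] corresponds to $V\to\infty$, where $\eta_s=1$.

## 3 Moment Representation

The method is to write each ratio of Fourier coefficients as the mean of a positive distribution. Its ingredients are classical: Jacobi's integral formula [14] and the sign-change arguments of total positivity [15]. Chebyshev's inequality is also used. It states that two nondecreasing functions of a random variable have nonnegative covariance. The covariance is positive if both are strictly increasing and the variable is not constant.

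In this section $F$ is general and $r_s=\hat F_s/\hat F_{s-1}$. When $F^{(s)}>0$, the symbol $\langle\cdot\rangle_s$ denotes the average on $(-1,1)$ with weight $F^{(s)}(u)(1-u^2)^{s-1/2}$.

**Lemma 1.** *If $F^{(s)}>0$, then*

$$r_{s+1}=\langle u\rangle_s,\qquad \frac{\hat F_{s+2}}{\hat F_s}=\frac{(2s+2)\langle u^2\rangle_s-1}{2s+1}. \tag{6}$$

*If $F$ depends smoothly on $V$ and $\partial_u\partial_V\ln F^{(s)}>0$ for all $u$, then $dr_{s+1}/dV>0$.*

*Proof.* Rodrigues' formula for the Chebyshev polynomials and $s$ integrations by parts give Jacobi's formula,

$$\hat F_s=\frac1{\pi(2s-1)!!}\int_{-1}^1F^{(s)}(u)\,(1-u^2)^{s-1/2}\,du. \tag{7}$$

Write it for $s+1$ and for $s+2$, and integrate by parts once and twice respectively. The boundary terms vanish, and Eq. (6) follows. Finally,

$$dr_{s+1}/dV=\mathrm{Cov}_s\big(u,\partial_V\ln F^{(s)}\big),$$

which is positive by Chebyshev's inequality. ∎

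**Lemma 2.** *Let $F^{(s)}$ and $G^{(s)}$ be positive, with $\ln(F^{(s)}/G^{(s)})$ convex. If $\hat F_{s+1}/\hat F_s=\hat G_{s+1}/\hat G_s$, then $\hat F_{s+2}/\hat F_s\ge\hat G_{s+2}/\hat G_s$.*

*Proof.* Let $p_F$ and $p_G$ be the two normalized weights. They have the same mean by Eq. (6). Unless they coincide, convexity makes the set $\{p_F<p_G\}$ an interval, with endpoints $u_1$ and $u_2$. Hence

$$(p_F-p_G)(u-u_1)(u-u_2)\ge0\quad\text{on }(-1,1).$$

Integration shows that the second moment of $p_F$ is at least that of $p_G$. Now apply Eq. (6). ∎

**Lemma 3.** *Let $s\ge1$, let $F^{(s-1)}$ and $F^{(s)}$ be positive, and put $L=F^{(s)}/F^{(s-1)}$. Suppose that on $[-1,1]$*

$$L'\ge0,\qquad (1-u)L'\le L,\qquad 2sL'\le L^2 . \tag{8}$$

*Then $r_{s+1}\le r_s$.*

*Proof.* Since $F^{(s+1)}/F^{(s)}=L+L'/L$, Eqs. (6) and (7) give

$$(2s+1)\,r_{s+1}=\Big\langle(1-u^2)\Big(L+\frac{L'}L\Big)\Big\rangle_s,\qquad
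\Big\langle\frac1L\Big\rangle_s=\frac{\langle1-u^2\rangle_{s-1}}{(2s-1)\,r_s}=\frac{1/r_s-r_{s+1}}{2s}.$$

By the last condition in Eq. (8), the first identity implies $2s\,r_{s+1}\le\langle(1-u^2)L\rangle_s$. Multiplying by the second identity gives

$$\frac{r_{s+1}}{r_s}-r_{s+1}^2\le\langle(1-u^2)L\rangle_s\,\langle1/L\rangle_s . \tag{9}$$

By the first two conditions, $(1+u)L$ increases and $(1-u)L$ does not. Their increments between any two points $u,v$ therefore have a nonpositive product. Expanded, this reads

$$(1-u^2)L(u)^2+(1-v^2)L(v)^2\le2(1-uv)L(u)L(v).$$

Divide by $2L(u)L(v)$ and average over independent $u$ and $v$. The right side of Eq. (9) is then at most $1-\langle u\rangle_s^2=1-r_{s+1}^2$. ∎

## 4 Results and discussion

The results fall into four groups. The first two concern the S ensemble and the third concerns the BS ensemble. The fourth checks the hypotheses on the hadron spectrum.

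For the S ensemble it is assumed throughout that

$$0<6a_3\le a_2\le a_1/20. \tag{A}$$

From Eq. (3),

$$h'=2(a_1-3a_3+4a_2u+12a_3u^2),\qquad h''=8(a_2+6a_3u),\qquad h'''=48a_3 .$$

Thus $h''\ge0$ and $h'\ge2d$, where $d=a_1-4a_2+9a_3>16a_2$. Define two volumes,

$$V_1=\sqrt{\frac{6a_3}{d^3}},\qquad V_2=2V_1+\frac{4(a_2+6a_3)}{d^2}. \tag{10}$$

The functions $\omega=h''/h'^2$ and $\xi=h'''/h'^3$ satisfy

$$\omega\ge0,\qquad \sqrt\xi\le V_1,\qquad 2\omega+2\sqrt\xi\le V_2,\qquad \omega'=h'(\xi-2\omega^2). \tag{11}$$

### • Particle ratios versus the correlation volume $V$

**Theorem 1.** *In the S ensemble under (A):*

1. *$r_1$ and $r_2$ are strictly increasing for all $V>0$.*
2. *There is a volume $V_*\in[0,V_1]$ such that $r_3$ strictly decreases for $0<V<V_*$ and strictly increases for $V>V_*$.*
3. *$V_*=0$ if and only if*
$$\Delta\equiv2a_2^2-a_3(a_1+2a_3)\ge0. \tag{12}$$

*Consequently $1<E_\Lambda<E_\Xi<E_\Omega$ whenever $V_*\le V<\tilde V$, while $E_\Omega<E_\Xi$ whenever $V<\tilde V\le V_*$.*

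*Proof.* The functions $F$, $F'=Vh'F$ and $F''=Vh'^2(V+\omega)F$ are positive. For $s=0,1$ one has $\partial_u\partial_V\ln F^{(s)}=h'>0$, so Lemma 1 proves statement 1. For $s=2$,

$$\partial_u\partial_V\ln F''=h'\left[1-\frac{\xi-2\omega^2}{(V+\omega)^2}\right].$$

This is positive for $V>V_1$, so $r_3$ increases there. By Eq. (6), $r_3<1$. Also $r_3\to1$ as $V\to\infty$, because the weight concentrates at $u=1$.

Next, $r_3$ takes each value $\rho$ at most twice. One integration by parts in $\theta$ gives

$$Z_3-\rho Z_2=\frac V\pi\int_{-1}^1e^{Vh}\,h'\sqrt{1-u^2}\;Q(u)\,du,\qquad Q=\frac{4u^2-1}3-\rho u .$$

Suppose that the integral vanishes at three distinct volumes $v_1,v_2,v_3$. The quadratic $Q$ changes sign at $j\le2$ points of $(-1,1)$. Choose a nonzero combination

$$P(u)=\sum_{l=1}^{j+1}c_l\,e^{v_lh(u)}$$

that vanishes at these points. By Rolle's theorem, a combination of $j+1$ distinct exponentials has at most $j$ real zeros, counted with multiplicity. Since $h'>0$, the function $P$ changes sign exactly where $Q$ does. Then $\int PQ\,h'\sqrt{1-u^2}\,du\ne0$. But this integral is a combination of vanishing integrals, which is a contradiction.

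It follows that the nonconstant analytic function $r_3$ has no local maximum. Otherwise a value slightly below the maximum would be taken twice nearby, and a third time as $r_3$ rises towards 1. This proves statement 2.

Finally, expanding $\exp[V\sum_ka_k(z^k+z^{-k})]$ gives $r_3(0^+)=a_3/a_2$ and

$$a_2Z_3-a_3Z_2=\frac{a_1\Delta}2V^2+a_2\left[\frac{a_1^3}6+\frac{a_1(a_2^2-2a_3^2)}2+\frac{a_3(a_2^2-a_3^2)}2\right]V^3+O(V^4).$$

The square bracket is positive under (A). Thus $r_3$ initially rises if $\Delta\ge0$ and initially falls if $\Delta<0$, which is statement 3. ∎

The inversion has a simple origin. In a very small volume, a $\Xi$ is balanced by one $\bar\Xi$, and an $\Omega$ by one $\bar\Omega$. As $V$ grows, balancing by two hadrons becomes possible. The condition $\Delta<0$ says that this helps the $\Xi$ relatively more than the $\Omega$. The approximation $I_s/I_0$ omits the single-antibaryon channels and cannot show the effect.

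### • The ratio $\Omega/\Xi$ versus the ratio $\Xi/\Lambda$

The function $I_s(x)/I_{s-1}(x)$ increases from 0 to 1. Hence there are unique $x_s>0$ with

$$r_s=I_s(x_s)/I_{s-1}(x_s).$$

The approximation of Ref. [5] sets $x_1=x_2=x_3$. The next theorem turns this approximation into an exact inequality.

**Theorem 2.** *In the S ensemble under (A), for $V\ge V_2$,*

$$x_1\le x_2\le x_3,\qquad r_2\ge r_1^{3},\qquad r_3\ge r_2^{5/3}, \tag{13}$$

$$r_3\le r_2\le r_1. \tag{14}$$

*If $4a_1a_3\ge7a_2^2$, then Eq. (13) holds for every $V>0$. The exponents $3$ and $5/3$ cannot be lowered.*

*Proof.* One has

$$(\ln F)''=Vh''\ge0,\qquad(\ln F')''=h'^2\left[(V-\omega)\omega+\xi\right]. \tag{15}$$

The second expression is nonnegative for $V\ge V_2$. It is nonnegative for all $V$ if $\xi\ge\omega^2$, that is, if $h'h'''\ge h''^2$. Using $a_3\le a_2/6$,

$$h'h'''-h''^2=96a_1a_3-64a_2^2-384a_2a_3u-288a_3^2(1+4u^2)\ge24\,(4a_1a_3-7a_2^2).$$

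So under either hypothesis, $F$ and $F'$ are log-convex.

Apply Lemma 2 for $s=0,1$ with $G=e^{xu}$ and $x=x_{s+1}$, for which $\hat G_n=I_n(x)$. This gives $x_{s+2}\ge x_{s+1}$.

For the power bounds, take $0<q<1$ and use Jacobi's triple product:

$$G(u)=\sum_{n\in\mathbb Z}q^{n^2}e^{in\theta}=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}u+q^{4n-2}),\qquad\hat G_n=q^{n^2}.$$

The partial products are polynomials in $u$ whose zeros are all real and below $-1$. By Rolle's theorem, the same holds for their derivatives. Both are therefore log-concave on $[-1,1]$. The product converges locally uniformly in the complex $u$ plane, so the positive functions $G$ and $G'$ are log-concave too. Choose $q$ such that $q^{2s+1}=r_{s+1}$. Lemma 2 gives $r_{s+2}\ge q^{2s+3}$ for $s=0,1$, which completes Eq. (13).

For Eq. (14) it suffices to verify Eq. (8) with $s=1,2$. Condition (A) gives $(1-u)h''\le16a_2$, $h'''\le8a_2$ and $h'\ge32a_2$. Hence

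$$(1-u)\frac{h''}{h'}\le\frac12,\qquad\frac{h'''}{h'}\le\frac14 . \tag{16}$$

For $s=1$, $L=Vh'$. The three conditions follow from $h''\ge0$, Eq. (16) and $V\ge2\omega$.

For $s=2$, $L=h'(V+\omega)$, and $L'\ge0$ is the second expression in Eq. (15). Since $V\ge2\sqrt\xi$,

$$(1-u)\frac{L'}L\le(1-u)\left[\frac{h''}{h'}+\frac12\sqrt{\frac{h'''}{h'}}\right]\le1 .$$

Also $L^2-4L'=h'^2[(V-\omega)^2+4\omega^2-4\xi]\ge0$ by Eq. (11). Lemma 3 now gives Eq. (14).

For large $V$, Laplace's method applied to Eq. (6) gives

$$1-r_s\sim\frac{2s-1}{2Vh'(1)}.$$

Thus $\ln r_2/\ln r_1\to3$ and $\ln r_3/\ln r_2\to5/3$, so the exponents are optimal. ∎

Eq. (1) already implies $r_2\ge r_1^3$, but for the $\Omega$ it gives $r_3\ge r_2r_1^2$. Eq. (13) is stronger, since $r_2^{2/3}\ge r_1^2$. It also needs no non-strange reference particle, and so can be stated in terms of hyperon yields alone.

To do so, compare a small system with the fully equilibrated grand canonical (GC) limit at the same temperature:

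$$R_{\Xi/\Lambda}=\frac{(\Xi/\Lambda)_{\rm GC}}{(\Xi/\Lambda)_{\rm small}},\qquad R_{\Omega/\Xi}=\frac{(\Omega/\Xi)_{\rm GC}}{(\Omega/\Xi)_{\rm small}} .$$

In the thermal model, this limit is represented by central Pb-Pb collisions. The yields here are primary yields, and feed-down is discussed at the end of this section.

**Corollary.** *In the S ensemble under (A), for any $\gamma_s\le1$ and $V\ge V_2$,*

$$\boxed{\,R_{\Xi/\Lambda}\;\le\;R_{\Omega/\Xi}\;\le\;R_{\Xi/\Lambda}^{\,5/3}\,} \tag{17}$$

*Here $V_2$ is evaluated at the given $\gamma_s$. If (A) and $4a_1a_3\ge7a_2^2$ hold at $\gamma_s=1$, then the upper bound holds for any mixture of fireballs at the same temperature, with arbitrary volumes and arbitrary $\gamma_s\le1$.*

*Proof.* One has $R_{\Xi/\Lambda}=1/(\gamma_sr_2)$ and $R_{\Omega/\Xi}=1/(\gamma_sr_3)$. Theorem 2 gives

$$(\gamma_sr_2)^{5/3}\le\gamma_sr_3\le\gamma_sr_2,$$

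which is Eq. (17).

For a mixture, both hypotheses are preserved under $a_s\to\gamma_s^sa_s$. Every fireball therefore satisfies $y_2\le y_1^{5/8}y_3^{3/8}$, where $y_s=\gamma_s^s\eta_s$. By Hölder's inequality, the same relation holds for the averages of $y_s$ weighted with $V_A$. ∎

The two ends of Eq. (17) correspond to the two usual mechanisms. The lower end is reached by pure undersaturation, with $V\to\infty$ and $\gamma_s<1$. The exponent at the upper end is approached by pure canonical suppression at large $V$. For example, if $\Xi/\Lambda$ is enhanced by a factor 1.5, then $\Omega/\Xi$ must be enhanced by a factor between 1.5 and 1.97, with no parameter to adjust.

### • Particle ratios with exact baryon number conservation

Put $b(\theta)=\sum_kb_ke^{ik\theta}$ and $\beta(u)=|b(\theta)|^2$. This is a cubic polynomial, $\beta=\sum_{l=0}^3\beta_l(1+u)^l$, with

$$\beta_0=(b_0-b_1+b_2-b_3)^2,\quad\beta_1=2C_1-8C_2+18C_3,\quad\beta_2=4C_2-24C_3,\quad\beta_3=8C_3,$$

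where $C_l=\sum_kb_kb_{k+l}$. Assume that all $\beta_l$ are positive, so that $\beta,\beta',\beta'',\beta'''>0$ on $[-1,1]$. Assume further that

$$b_0>b_1>b_2>b_3>0,\qquad b_1(b_1+b_3)>b_2(b_0+b_2),\qquad b_2^2>b_3(b_1+b_3), \tag{B1}$$

and that on $[-1,1]$

$$\beta'^2\le4\kappa^2\beta,\qquad\beta\beta''^2<\kappa^2\beta'^2,\qquad\beta'\beta'''\le8\kappa^2\beta''. \tag{B2}$$

Condition (B2) says that strange mesons are sufficiently abundant.

**Theorem 3.** *In the BS ensemble under these assumptions, $1<E_\Lambda<E_\Xi<E_\Omega$ for all $0<V<\tilde V$.*

*Proof. Step 1: projection on baryon number.* Put $M=2\kappa$. The coefficient of $e^{i\phi}$ in Eq. (5) is $V\,b(\theta)F(\cos\theta)$, where now

$$F(u)=e^{MVu}\sum_{n\ge0}\frac{(V^2\beta)^n}{n!\,(n+1)!}.$$

Write $Y_j=\hat F_j$, which is positive by Eq. (7). Then $Z_{1,s}=V\sum_kb_kY_{|s-k|}$, that is,

$$\begin{pmatrix}Z_{1,1}\\Z_{1,2}\\Z_{1,3}\end{pmatrix}=V\begin{pmatrix}b_1&b_0+b_2&b_3&0\\b_2&b_1+b_3&b_0&0\\b_3&b_2&b_1&b_0\end{pmatrix}\begin{pmatrix}Y_0\\Y_1\\Y_2\\Y_3\end{pmatrix}. \tag{18}$$

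*Step 2: the ratios $Y_{j+1}/Y_j$ increase for $j=0,1,2$.* By Lemma 1 it suffices to show that $\partial_u\partial_V\ln F^{(j)}>0$. For $j=0$ this derivative equals $M+2\beta'\,\mathrm{Var}(n)/(V\beta)>0$, where $n$ is distributed according to the terms of the series.

For $j=1,2$, differentiation gives $F^{(j)}=V^je^{MVu}\sum_kV^k\varphi_k(u)$, with

$$\varphi_{2n}=\frac{\beta^n\,\Theta_n}{n!\,(n+2)!},\qquad\varphi_{2n+1}=\frac{\beta^n\,\Psi}{n!\,(n+2)!},$$

and

$$j=1:\quad\Theta_n=(n+2)M,\qquad\Psi=\beta';$$

$$j=2:\quad\Theta_n=(n+2)M^2+\beta''+n\beta'^2/\beta,\qquad\Psi=2M\beta'.$$

At fixed $u$ and $V$, give the index $k=2n+i$, with $i\in\{0,1\}$, a probability proportional to $V^k\varphi_k$. With $\psi_k=\varphi_k'/\varphi_k$,

$$\partial_u\partial_V\ln F^{(j)}=M+\frac{\mathrm{Cov}(k,\psi_k)}V . \tag{19}$$

Let $\sigma=\beta''/\beta'$. Then $\Theta_n'\le\sigma\Theta_n$. This is trivial for $j=1$. For $j=2$, the first and third conditions in (B2) give

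$$\Theta_n'=\beta'''+n\frac{\beta'^2}\beta\Big(2\sigma-\frac{\beta'}\beta\Big)\le2M^2\sigma+n\sigma\Big(M^2+\frac{\beta'^2}\beta\Big)\le\sigma\Theta_n .$$

Hence $\psi_{2n+1}\ge\psi_{2n}$. Moreover $\beta\Theta_{n+1}$ is increasing in $u$, so $\psi_{2n+2}\ge\psi_{2n+1}-\sigma$. Thus $\psi_k+\sigma n$ is nondecreasing in $k$, and Chebyshev's inequality gives

$$\mathrm{Cov}(k,\psi_k)\ge-\sigma\,\mathrm{Cov}(k,n). \tag{20}$$

To bound the last covariance, write $\Theta_n+V\Psi=An+D$. Here $D\ge A>0$, which for $j=2$ follows from the first condition in (B2). The marginal distribution of $n$ is

$$p_n\propto\frac{(V^2\beta)^n(An+D)}{n!\,(n+2)!}.$$

Therefore

$$t_n\equiv\frac{(n+1)p_{n+1}}{p_n}=\frac{V^2\beta}{n+3}\,\frac{An+A+D}{An+D}$$

is decreasing in $n$ and is at most $V^2\beta/(n+1)$. Since $\mathbb E\,t_n=\mathbb E\,n$,

$$\mathbb E[n(n-1)]=\mathbb E[n\,t_n]\le(\mathbb E\,n)^2,\qquad\mathbb E[n^2]=\mathbb E[(n+1)t_n]\le V^2\beta .$$

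It follows that $\mathrm{Var}(n)\le\mathbb E\,n\le V\sqrt\beta$.

The conditional probability that $i=1$ is $V\Psi/(An+D)$. It decreases with $n$, so $\mathrm{Cov}(i,n)\le0$. Hence $\mathrm{Cov}(k,n)\le2V\sqrt\beta$. Eqs. (19) and (20) now give

$$\partial_u\partial_V\ln F^{(j)}\ge2\big(\kappa-\sigma\sqrt\beta\big)>0,$$

by the second condition in (B2).

*Step 3: the hyperon ratios.* Let a dot denote $d/dV$. Step 2 gives $Y_l\dot Y_m-Y_m\dot Y_l>0$ for $0\le l<m\le3$. For any two rows $e,f$ of the matrix in Eq. (18),

$$\frac d{dV}\,\frac{\sum_lf_lY_l}{\sum_le_lY_l}=\frac{\sum_{l<m}(e_lf_m-e_mf_l)(Y_l\dot Y_m-Y_m\dot Y_l)}{\big(\sum_le_lY_l\big)^2}. \tag{21}$$

Condition (B1) implies

$$\frac{b_2}{b_1}<\frac{b_1+b_3}{b_0+b_2}<\frac{b_0}{b_3},\qquad\frac{b_3}{b_2}<\frac{b_2}{b_1+b_3}<\frac{b_1}{b_0}.$$

So the $2\times2$ minors of consecutive rows are nonnegative and not all zero. Therefore $Z_{1,2}/Z_{1,1}$ and $Z_{1,3}/Z_{1,2}$ strictly increase, which proves $E_\Lambda<E_\Xi<E_\Omega$.

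*Step 4: $E_\Lambda>1$.* Ginibre's inequality [11] concerns a weight $\exp\sum_qJ_q\cos(q\cdot\vartheta)$ on a torus, with integer vectors $q$ and all $J_q\ge0$. It states that any two functions $\cos(q\cdot\vartheta)$ and $\cos(q'\cdot\vartheta)$ have nonnegative covariance. The factor $\eta_1$ is the mean of $\cos(\phi+\theta)$ in the weight of Eq. (5), so $d\eta_1/dV\ge0$. Being analytic and nonconstant, $\eta_1$ strictly increases. ∎

The upper bound in Eq. (17) distinguishes the two ensembles. At large $V$, Laplace's method applied to Eq. (5) gives the familiar Gaussian form [16],

$$-\ln\eta_s=\frac1{4V}\left[\frac1{\sum_kb_k}+\frac{(s-\bar s)^2}{\kappa+\sum_k(k-\bar s)^2b_k}\right]+O(V^{-2}),\qquad\bar s=\frac{\sum_kkb_k}{\sum_kb_k}.$$

Under (B1), $0<\bar s<3/2$. Thus in the BS ensemble with $\gamma_s=1$,

$$\lim_{V\to\infty}\frac{\ln R_{\Omega/\Xi}}{\ln R_{\Xi/\Lambda}}=\frac{5-2\bar s}{3-2\bar s}>\frac53 . \tag{22}$$

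Under the hypotheses of the Corollary, no mixture of S-ensemble fireballs at the same temperature can reproduce this behaviour.

### • Analysis of the hadron spectrum

Tab. (1) evaluates Eq. (2) at $T=156.5$ MeV, the temperature used in Ref. [7], and $\gamma_s=1$. List I contains the ground-state multiplets. List II adds the main resonances, with nominal masses and spins. The numbers are rounded direct evaluations of the formulas above.

**Tab. 1.** Sector densities in units of $T^3/2\pi^2=0.0253$ fm⁻³. States are given as mass in MeV (spin-isospin degeneracy).

| | List I | Added in List II | I | II |
|---|---|---|---|---|
| $\kappa$ | 496(2), 894(6) | 1253(6), 1403(6), 1414(6), 1425(2), 1430(10), 1718(6) | 1.449 | 1.641 |
| $b_0$ | 939(4), 1232(16) | 1440(4), 1515(8), 1530(4), 1570(16), 1610(8), 1650(4), 1675(12), 1685(12), 1710(20), 1720(16) | 0.455 | 0.618 |
| $b_1$ | 1116(2), 1193(6), 1385(12) | 1405(2), 1520(4), 1600(2), 1660(6), 1675(14), 1690(4), 1750(6), 1775(18) | 0.216 | 0.285 |
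| $b_2$ | 1318(4), 1533(8) | 1690(4), 1823(8), 2025(12) | 0.0538 | 0.0641 |
| $b_3$ | 1672(4) | 2012(4) | 0.00474 | 0.00544 |

Condition (B2) can be checked without scanning over $u$. The functions $\beta$, $\beta'$ and $\beta''$ are increasing. Comparing coefficients in $1+u$ also gives

$$\sigma\le\bar\sigma\equiv\max(2\beta_2/\beta_1,\;3\beta_3/\beta_2).$$

It therefore suffices that the three quantities marked (B2) in Tab. (2) are below 1.

**Tab. 2.** The hypotheses and the resulting constants.

| Quantity | Role | I | II |
|---|---|---|---|
| $a_1/a_2$ | (A) needs $\ge20$ | 31 | 30 |
| $a_2/a_3$ | (A) needs $\ge6$ | 11 | 12 |
| $a_1a_3/a_2^2$ | $\ge7/4$ gives Eq. (13) for all $V$; $\ge2$ gives $\Delta<0$ | 2.73 | 2.55 |
| $b_1(b_1+b_3)/[b_2(b_0+b_2)]$ | (B1) needs $>1$ | 1.7 | 1.9 |
| $b_2^2/[b_3(b_1+b_3)]$ | (B1) needs $>1$ | 2.8 | 2.6 |
| $\beta_0,\beta_1,\beta_2,\beta_3$ | must be positive | 0.083, 0.055, 0.050, 0.017 | 0.153, 0.121, 0.084, 0.027 |
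| $\beta'(1)^2/(4\kappa^2\beta_0)$ | (B2) | 0.31 | 0.37 |
| $\bar\sigma^2\beta(1)/\kappa^2$ | (B2) | 0.85 | 0.68 |
| $3\beta_3\beta'(1)/(8\kappa^2\beta_2)$ | (B2) | 0.03 | 0.03 |
| $V_1$ [fm³] | upper bound on $V_*$ | 3.7 | 3.2 |
| $V_2$ [fm³] | threshold for Eq. (14) | 13.2 | 11.5 |
| $(5-2\bar s)/(3-2\bar s)$ | Eq. (22) | 1.96 | 1.94 |

Both lists satisfy all the hypotheses, and both have $\Delta<0$. The inversion therefore occurs in the S ensemble, and exact baryon conservation removes it. The volumes $V_1$ and $V_2$ are small compared with those used for LHC data. For instance, the parametrization of Ref. [9] gives $V\simeq7.2\,dN_{ch}/d\eta$ fm³, which exceeds 20 fm³ over its stated range.

Feed-down from resonances with the same conserved charges as the daughter carries the same factor $\eta_s$, so it changes none of the results. Decays such as $\Xi(1820)\to\Lambda\bar K$ mix sectors. At $\gamma_s=1$ they replace $\eta_s$ by a weighted mean of factors lying in $(0,1]$. The absolute change is then at most the fraction of the grand canonical yield that comes from other sectors. This contribution should be subtracted before Eq. (17) is compared with data.

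## 5 Conclusion

The hierarchy of strangeness enhancement has been derived in the canonical HRG without truncating the partition function. With exact strangeness conservation, and under (A), it holds at all volumes precisely when $2a_2^2\ge a_3(a_1+2a_3)$. The two realistic spectra considered violate this condition, but the inversion is confined to volumes below about 4 fm³. With exact baryon number conservation added, the hierarchy holds at every volume. This puts on a rigorous footing the argument of Ref. [5] that the ordering alone does not establish QGP formation.

The steepness of the hierarchy is more informative than its ordering. Eq. (17) confines the enhancement of $\Omega/\Xi$ between the first and the $5/3$ power of the enhancement of $\Xi/\Lambda$. A measured violation of the upper bound would exclude every mixture of strangeness-canonical fireballs with $\gamma_s\le1$ at the Pb-Pb temperature. Exact baryon conservation predicts such a violation at large volumes.

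The results assume Boltzmann statistics, vanishing chemical potentials and a common temperature for the systems compared. No fit to data has been made here. The hierarchy with exact electric charge conservation as well, and its extension to finite baryon density, remain open.

## References

[1] J. Rafelski and B. Müller, Phys. Rev. Lett. 48 (1982) 1066; P. Koch, B. Müller and J. Rafelski, Phys. Rept. 142 (1986) 167.

[2] ALICE Collaboration, Nature Phys. 13 (2017) 535.

[3] ALICE Collaboration, arXiv:2511.10360; arXiv:2603.19374.

[4] M. Hanafy, O. S. A. Qandil and A. G. Shalaby, arXiv:2105.14303.

[5] S. Hamieh, K. Redlich and A. Tounsi, Phys. Lett. B 486 (2000) 61; A. Tounsi and K. Redlich, arXiv:hep-ph/0111159.

[6] D. E. Amos, Math. Comp. 28 (1974) 239; P. Hartman and G. S. Watson, Ann. Probab. 2 (1974) 593; Á. Baricz, arXiv:1202.4853.

[7] J. Cleymans, P. M. Lo, K. Redlich and N. Sharma, arXiv:2009.04844.

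[8] A. Andronic, P. Braun-Munzinger, K. Redlich and J. Stachel, arXiv:2606.14799.

[9] V. Vovchenko, B. Dönigus and H. Stoecker, arXiv:1906.03145.

[10] P. Castorina and H. Satz, arXiv:2610.20449.

[11] J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

[12] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. 31 (2017) 749; T. M. Price, arXiv:1612.07306.

[13] ALICE Collaboration, Phys. Rev. Lett. 133 (2024) 092301.

[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944), Ch. II.

[15] S. Karlin, *Total Positivity*, Stanford University Press (1968); S. Karlin and A. Novikoff, Pacific J. Math. 13 (1963) 1251.

[16] F. Becattini and U. Heinz, Z. Phys. C 76 (1997) 269.
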